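\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
  \newtheorem{THM}{Theorem}[section]
  \newtheorem{LEM}[THM]{Lemma}
  \newtheorem{PROP}[THM]{Proposition}
  \newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
  \newtheorem{EX}{Example}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\0}{\varnothing}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
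\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\last}{last}

\title{Completion flows of automorphism groups:\\ nontriviality and nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Completion flows were introduced by Zucker as the dynamical counterpart of big Ramsey degrees.
  We take up two of his questions about them. We prove that every nontrivial automorphism group of a
  countable structure, and more generally every Polish group with a proper open subgroup,
  has a nontrivial completion flow; that is, no such group is completely amenable.
  We then show that universal completion flows need not be unique: there is a closed subgroup
  of $S_\infty$ with $2^{2^{\aleph_0}}$ pairwise nonhomeomorphic ones. Along the way we find a Fra\"\i ss\'e structure
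  with infinite big Ramsey degrees whose group has a metrizable universal completion flow.
  The main tool is a condition on subsets of flows related to Ma\v sulovi\'c's notion of a self-similar expansion.

  \bigskip

  \noindent \textbf{AMS Subj.\ Classification (2020):} 37B05, 22F50, 05D10, 03C15
\end{abstract}

\section{Introduction}

Color the embeddings of a finite structure $\calA$ into a countable structure $\calS$ with finitely many colors.
The \emph{big Ramsey degree} $T(\calA, \calS)$ is the least number of colors to which every such coloring can be
reduced by passing to a copy of $\calS$ inside $\calS$; it is $\infty$ if there is no such number.
These degrees are finite for the pure set by Ramsey's Theorem~\cite{Ramsey}, and Devlin~\cite{devlin} computed them for
$(\QQ, <)$. In both cases a single expansion of $\calS$ supplies optimal colorings for all $\calA$ at once.
Such an expansion is called a \emph{big Ramsey structure}~\cite{Zucker-2}. Many are now known; see the survey~\cite{HZ}
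and the recent papers~\cite{BCDHKVZ,Hu}.

Kechris, Pestov and Todor\v cevi\'c~\cite{KPT} related finite Ramsey theory to the minimal flows of
$G = \Aut(\calS)$, and asked for a similar account of big Ramsey degrees. Zucker~\cite{Zucker-2} proposed the following one.
An action of a topological group $G$ on a compact space $X$ extends to the left completion $\hG$ of $G$, which for a
Fra\"\i ss\'e structure is the monoid of its self-embeddings. A point $x \in X$ is a \emph{completion point} if $x\eta$ has
a dense orbit for every $\eta \in \hG$, and a flow with such a point is a \emph{completion flow}. A completion flow is
\emph{universal} if every completion flow is a factor of it. Zucker proved that if a Fra\"\i ss\'e structure admits a big
Ramsey structure, then its group has a universal completion flow, which is metrizable and unique up to isomorphism.

Much less is known without that hypothesis, and we shall be concerned with two questions raised in~\cite{Zucker-2}.

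The first is whether there are any completion flows at all. A group is \emph{completely amenable} if each of
its completion flows is a single point. This is a weakening of oscillation stability~\cite{KPT}, and
Hjorth~\cite{Hjorth} showed that no nontrivial Polish group is oscillation stable (see also~\cite{Melleray}).
Zucker asked whether a nontrivial Polish group can be completely amenable. In terms of structures, Hjorth's theorem gives a
coloring in which both \emph{colors} appear in every copy of $\calS$, whereas a completion point is a coloring all of whose
\emph{finite patterns} appear in every copy. Nontrivial completion flows are known to exist when $G$ is not extremely amenable,
when $\hG = G \ne 1$, and when a suitable expansion is at hand, such as a big Ramsey structure or an enumeration of the limit of
a strong amalgamation class~\cite{HZ,Zucker-2}. We know of no earlier result which covers all automorphism groups.

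The second question is whether every topological group has a unique universal completion flow.
We deal with its uniqueness part. Any two universal completion flows are factors of each other. For
universal minimal flows this forces an isomorphism, and the question is whether it does so here.

Our main tool is related to a notion from Ma\v sulovi\'c's paper~\cite{masul-bvs}. He calls an expansion $\calS^*$ of $\calS$
\emph{self-similar} if every copy of $\calS$ inside $\calS^*$ contains a copy of $\calS^*$, and proves that in this case
$$
  T(\calA, \calS) = \sum T(\calA^*, \calS^*),
$$
with $\calA^*$ ranging over the expansions of $\calA$ that embed into $\calS^*$. The point for us is that nothing here has to be finite.
Self-similarity makes patterns persist whether or not a Ramsey theorem is available, and the sum may have infinitely many terms.
The structures of Section~\ref{sec.class} also share a feature with his \emph{power construction}, in which a morphism of a large object is a family of
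unrelated morphisms of its small pieces.

In Section~\ref{sec.prelim} we fix notation and collect the standard facts that we need.

In Section~\ref{sec.selfsim} we extend self-similarity from a single expansion to a closed subset of a flow, asking only
that finite pieces be reproduced, each by its own map. We show that every self-similar set contains a completion point of
some subflow. So it suffices to find a \emph{partial} coloring which reproduces itself.

In Section~\ref{sec.nontrivial} we use this to answer the first question for automorphism groups:
\begin{quote}
  \emph{No Polish group with a proper open subgroup is completely amenable. In particular, no nontrivial closed subgroup of
  $S_\infty$ is} (Theorem~\ref{thm.nontrivial}).
\end{quote}
No assumption is made on Ramsey degrees, on the number of orbits or on algebraic closure.
The proof does need an open subgroup, and we leave the question open for Polish groups which have no proper one,
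such as the connected groups.

In Section~\ref{sec.class} we describe all completion flows for two Fra\"\i ss\'e structures $\calU_1$ and $\calU_2$ with infinite big
Ramsey degrees. The infinite sum above becomes a Stone--\v Cech compactification of the set of expansions.
The structure $\calU_1$ shows that a metrizable universal completion flow does not force the big Ramsey degrees to be finite.

In Section~\ref{sec.nonunique} we settle the uniqueness question in the negative:
\begin{quote}
  \emph{The group $\Aut(\calU_2)$ has $2^\cont$ pairwise nonhomeomorphic universal completion flows, where $\cont = 2^{\aleph_0}$}
  (Theorem~\ref{thm.nonunique}).
\end{quote}

\section{Preliminaries}
\label{sec.prelim}

We follow the conventions of~\cite{Zucker-2}. A \emph{flow} of a topological group $G$ is a nonempty compact Hausdorff space $X$
with a continuous right action of $G$. It is \emph{trivial} if it has one point. A \emph{subflow} is a nonempty closed invariant
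subset, and $[x]$ denotes the closure of the orbit $xG$. A flow $X'$ is a \emph{factor} of $X$ if there is a continuous equivariant
surjection $X \to X'$.

For $x \in X$ the map $g \mapsto xg$ is left uniformly continuous, so it extends to a continuous map $\eta \mapsto x\eta$ from
$\hG$ to $[x]$. Continuous equivariant maps commute with these extensions. Hence a factor of a completion flow is a completion flow.

If $G$ acts on a Boolean algebra $\frB$ with open stabilizers, then the Stone space $\St(\frB)$ is a flow. An equivariant embedding
$\frA \to \frB$ makes $\St(\frA)$ a factor of $\St(\frB)$. We write $\Clop(X)$ for the algebra of clopen subsets of~$X$.

For the rest of this section let $\Omega$ be a countable set and let $G$ be a closed subgroup of $\Sym(\Omega)$.
Then $\hG$ consists of the injections $\Omega \to \Omega$ which agree with some element of $G$ on each finite set.
A \emph{Fra\"\i ss\'e structure} is a countably infinite relational structure in which every isomorphism between finite substructures
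extends to an automorphism. If $G$ is the automorphism group of such a structure, then $\hG$ is the set of its self-embeddings.

The \emph{greatest ambit} of $G$ is a flow which has every flow with a dense orbit as a factor. For closed subgroups of
$\Sym(\Omega)$ it is zero-dimensional; see, for instance,~\cite{Zucker-1}.

For a finite set or tuple $A$ in $\Omega$ let $G_A$ be its pointwise stabilizer. We say that $A$ \emph{supports} a clopen subset $U$ of a
flow $X$ if $U$ is $G_A$-invariant. By compactness every clopen set has a finite support. If $A$ supports $U$ and $x \in X$,
then whether $x\eta \in U$ depends only on $f = \eta\res A$, and we write $xf \in U$ when this holds.

The \emph{algebraic closure} of a finite set $A$ is
$$
  \acl(A) = \{b \in \Omega : \text{the orbit } G_A b \text{ is finite}\}.
$$
It may be infinite. It contains $A$, it increases with $A$, and $\acl(gA) = g\acl(A)$ for $g \in G$.

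\begin{LEM}\label{lem.acl}
  Let $A, B \subseteq \Omega$ be finite, let $b \in \Omega$ and let $\eta \in \hG$.

  $(a)$ If $B \subseteq \acl(A)$ then $\acl(B) \subseteq \acl(A)$.

  $(b)$ $\eta(G_A b) \subseteq G_{\eta A}\,\eta(b)$.

  $(c)$ $\eta(\acl(A)) = \acl(\eta A)$.
\end{LEM}
\begin{proof}
  $(a)$ The group $G_{A \cup B}$ has finite index in $G_A$, so $\acl(A \cup B) = \acl(A)$.

  $(b)$ and $(c)$ Take $g \in G$ which agrees with $\eta$ on $A$. Then $g^{-1}\eta$ is a pointwise limit of elements of $G_A$, so it maps
  each orbit of $G_A$ injectively into itself, and each finite one onto itself. Finally, $g$ carries the orbits of $G_A$ onto those
  of $G_{\eta A}$.
\end{proof}

The next statement is Neumann's Lemma applied to the action of $G_A$ on $\Omega \setminus \acl(A)$, all of whose orbits are infinite.

\begin{LEM}[\cite{Neumann}]\label{lem.neumann}
  Let $A, B, F \subseteq \Omega$ be finite and $B \cap \acl(A) = \0$. Then $hB \cap F = \0$ for some $h \in G_A$.
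\end{LEM}

\section{Self-similar sets in a flow}
\label{sec.selfsim}

Let $X$ be a flow of a topological group $G$. Call a nonempty closed set $C \subseteq X$ \emph{self-similar} if
$$
  [z\eta] \cap C \ne \0 \quad\text{for all } z \in C \text{ and all } \eta \in \hG.
$$

\begin{EX}
  Let $\calS$ be a Fra\"\i ss\'e structure and let $X$ be the flow of all its expansions to a fixed relational language, on which
  $\Aut(\calS)$ acts by pulling back. An expansion $\calS^*$ is self-similar in the sense of~\cite{masul-bvs}
  (or \emph{recurrent}, in the terminology of~\cite{HZ}) if for every self-embedding $\eta$ there is a self-embedding $\theta$ with
  $\calS^*\eta\theta = \calS^*$. In that case $\calS^* \in [\calS^*\eta]$, so $\{\calS^*\}$ is a self-similar set.
\end{EX}

The following argument is modeled on the usual construction of irreducible maps (cf.~\cite{Gleason}).

\begin{PROP}\label{prop.selfsim}
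  Every self-similar set $C$ contains a point $z$ which is a completion point of the flow $[z]$.
\end{PROP}
\begin{proof}
  By compactness, the intersection of a chain of subflows meeting $C$ is a subflow meeting $C$. So there is a subflow $Z$ which is
  minimal among those that meet $C$. Take $z \in Z \cap C$. For every $\eta \in \hG$ the subflow $[z\eta]$ is contained in $Z$ and meets
  $C$, whence $[z\eta] = Z$.
\end{proof}

\begin{COR}\label{cor.zerodim}
  Every completion flow of a closed subgroup of $S_\infty$ is a factor of a zero-dimensional completion flow.
\end{COR}
\begin{proof}
  Let $x$ be a completion point of $X$, let $\pi$ be a factor map from the greatest ambit onto $X$, and put $C = \pi^{-1}(x)$.
  For $z \in C$ and $\eta \in \hG$ we have $\pi([z\eta]) = [x\eta] = X$, so $C$ is self-similar.
  The flow $[z]$ given by Proposition~\ref{prop.selfsim} is zero-dimensional and maps onto~$X$.
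\end{proof}

\section{Automorphism groups are not completely amenable}
\label{sec.nontrivial}

This section is devoted to the following theorem.

\begin{THM}\label{thm.nontrivial}
  Every Polish group with a proper open subgroup has a nontrivial metrizable completion flow.
  Consequently, no nontrivial closed subgroup of $S_\infty$ is completely amenable.
\end{THM}

Until the proof of the theorem, $\Omega$ is countably infinite and $G$ is a closed transitive subgroup of $\Sym(\Omega)$.
Note that $\acl(\0) = \0$.

The classical way to get persistent colors, due to Sierpi\'nski and used together with algebraic closure in~\cite{Hjorth,Melleray},
is to enumerate $\Omega$ and ask which of two points comes first. A whole pattern of this coloring need not persist, because a point
may be listed after other points over which it is algebraic, and then it cannot be moved independently of them.
We shall therefore let a point enter as soon as it becomes algebraic. The price is that infinitely many points may enter at once,
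and Lemma~\ref{lem.neumann} does not move a set off an infinite one. This leads to the following distinction.

Let $A$ be finite. An infinite orbit of $G_A$ is \emph{thin} if its intersection with $\acl(D)$ is finite for every finite
$D \subseteq \Omega$. Translates of thin orbits are thin. One thin orbit, over any finite set, is enough to carry out the plan above.
If there is none, then algebraic closures are so large that a generic coloring works.

\begin{PROP}\label{prop.thin}
  Assume that $G_A$ has a thin orbit for some finite $A$. Then there are an orbit $Q$ of $G$ on $\Omega^{|A|+2}$ and a nonconstant
  $z \in 2^Q$ which is a completion point of $[z]$. Here the action on $2^Q$ is given by $(zg)(q) = z(gq)$.
\end{PROP}
\begin{proof}
  Let $O$ be a thin orbit of $G_A$. For $b \in O$ put $N(b) = O \cap \acl(A \cup \{b\})$. These sets are finite, and they all have the
  same size since $G_A$ is transitive on $O$. Choose $b_0 \in O$ and $b_1 \in O \setminus N(b_0)$. Then also $b_0 \notin N(b_1)$.
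  Indeed, otherwise $N(b_0) \subseteq N(b_1)$ by Lemma~\ref{lem.acl}\,$(a)$, so the two sets would be equal and $b_1$ would lie in $N(b_0)$.

  Let $Q$ be the orbit under $G$ of a tuple which lists $A$, then $b_0$, then $b_1$. Every $(\bar a, w_0, w_1) \in Q$ has the following two
  properties for $i \in \{0, 1\}$:
  \begin{equation}\label{eq.Q}
    G_{\bar a}\,w_i \text{ is thin}, \qquad G_{(\bar a, w_{1-i})}\,w_i \text{ is infinite}.
  \end{equation}
  Note that $\eta Q \subseteq Q$ for all $\eta \in \hG$.

  Fix finite sets $\0 = D_0 \subseteq D_1 \subseteq \cdots$ with union $\Omega$, and for $w \in \Omega$ let $t(w) \ge 1$ be the least $n$ with
  $w \in \acl(D_n)$. For $i \in \{0,1\}$ let $P_i$ be the set of all $q = (\bar a, w_0, w_1) \in Q$ such that $t(w_i) > t(v)$ for every other
  entry $v$ of $q$. For $q \in P_i$ we call $w_i$ the \emph{head} of $q$ and $t(w_i)$ the \emph{height} of $q$.
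  The sets $P_0$ and $P_1$ are disjoint, so
  $$
    C = \{z \in 2^Q : z(q) = i \text{ whenever } q \in P_i\}
  $$
  is a nonempty closed set.

  \medskip

  Claim 1: Both $P_0$ and $P_1$ are nonempty.

  Take $(\bar a, w_0, w_1) \in Q$ and an $n$ such that $D_n$ contains all its entries. By~\eqref{eq.Q} the set
  $G_{(\bar a, w_{1-i})}\,w_i$ is an infinite subset of a thin orbit, so it has a point outside $\acl(D_n)$.
  Replacing $w_i$ by this point gives a member of $P_i$. This proves Claim~1.

  \medskip

  Claim 2: For every $\eta \in \hG$ and every finite $Q' \subseteq P_0 \cup P_1$ there is a $g \in G$ such that
  $\eta g(Q' \cap P_i) \subseteq P_i$ for both~$i$.

  By recursion on $n$ we find $g_n \in G$ which works for all the tuples in $Q'$ of height at most $n$. There are no tuples of height $0$, so
  let $g_0 = 1$. Given $g_n$, put $\theta = \eta g_n$. Let $E$ be the set of those entries of tuples in $Q'$ which lie in $\acl(D_n)$, and let
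  $B$ be the set of heads of the tuples in $Q'$ of height $n+1$. Then $E$ contains all the entries of the tuples of height at most $n$,
  and all the entries other than the head of each tuple of height $n+1$. Since $\acl(E) \subseteq \acl(D_n)$, we have $B \cap \acl(E) = \0$.

  Choose $m$ with $\theta E \subseteq D_m$. Let $w \in B$ be the head of a tuple $q = (\bar a, w_0, w_1) \in Q'$. The entries of $\bar a$ lie in $E$,
  so Lemma~\ref{lem.acl}\,$(b)$ gives
  $$
    \theta(G_E\, w) \subseteq \theta(G_{\bar a}\,w) \subseteq G_{\theta\bar a}\,\theta(w).
  $$
  The last orbit is thin because $\theta q \in Q$. As $\theta$ is injective, the set
  $$
    F = \bigcup_{w \in B} \{v \in G_E\, w : \theta(v) \in \acl(D_m)\}
  $$
  is finite. By Lemma~\ref{lem.neumann} there is an $h \in G_E$ with $hB \cap F = \0$. Put $g_{n+1} = g_n h$.
  The images of the tuples of height at most $n$ do not change. If $q \in Q' \cap P_i$ has height $n+1$, then $\theta h$ sends its head outside
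  $\acl(D_m)$ and its other entries into $D_m$, so $\theta h q \in P_i$. This proves Claim~2.

  \medskip

  Let $z \in C$ and $\eta \in \hG$. By Claim~2, any finitely many of the conditions that define $C$ are satisfied by some $z\eta g$ with $g \in G$.
  By compactness $[z\eta]$ meets $C$. So $C$ is self-similar, and Proposition~\ref{prop.selfsim} yields a $z \in C$ which is a completion point of $[z]$.
  It is nonconstant by Claim~1.
\end{proof}

\begin{PROP}\label{prop.nothin}
  Assume that there is no finite $A$ for which $G_A$ has a thin orbit. Then the completion points of the flow $2^\Omega$ form a comeager set.
\end{PROP}
\begin{proof}
  For finite sets $A \subsetneq B \subseteq \Omega$ and $D \subseteq \Omega$ and a map $f : A \to \Omega$ put
  $$
    R(f, B, D) = \{g\res B : g \in G,\ g\res A = f,\ gB \subseteq \acl(D)\}.
  $$
  Call this set \emph{rich} if it contains infinitely many maps under which the images of $B \setminus A$ are pairwise disjoint.
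  If it is rich, then for each $c : B \setminus A \to 2$ the set
  $$
    \{x \in 2^\Omega : x \circ e = c \text{ on } B \setminus A \text{ for some } e \in R(f, B, D)\}
  $$
  is open and dense. There are countably many such sets. Let $x$ belong to all of them.
  We show that for every finite $B \subseteq \Omega$, every $c : B \to 2$ and every $\eta \in \hG$ there is a $g \in G$ with
  $x \circ \eta g = c$ on $B$. This says exactly that $x$ is a completion point.

  We use induction on $|B|$, the case $B = \0$ being trivial. Let $B \ne \0$. Among the proper subsets $A$ of $B$ with $\acl(A) \cap B = A$
  (the empty set is one) choose a maximal one. For $b \in B \setminus A$ the set $A' = \acl(A \cup \{b\}) \cap B$ is larger than $A$ and satisfies
  $\acl(A') \cap B = A'$ by Lemma~\ref{lem.acl}\,$(a)$. Therefore
  \begin{equation}\label{eq.minimal}
    B \subseteq \acl(A \cup \{b\}) \quad\text{for every } b \in B \setminus A.
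  \end{equation}
  By the induction hypothesis we may replace $\eta$ by some $\eta g_0$, $g_0 \in G$, and assume that $x \circ \eta = c$ on~$A$.

  Fix $b \in B \setminus A$. The orbit $G_A b$ is infinite and not thin. So there are a finite $D \supseteq A$ and $h_0, h_1, \ldots \in G_A$ such that
  the points $h_j b$ are distinct and lie in $\acl(D)$. By~\eqref{eq.minimal} and Lemma~\ref{lem.acl}\,$(a)$,
  $$
    h_j B \subseteq \acl(A \cup \{h_j b\}) \subseteq \acl(D).
  $$
  If $b' \in B \setminus A$ and $h_j b' = h_k b'$, then $h_j b \in h_k(G_{A \cup \{b'\}}\,b)$, and this set is finite by~\eqref{eq.minimal}.
  Hence each point of $\Omega$ lies in only finitely many of the sets $h_j(B \setminus A)$, and infinitely many of these sets are pairwise disjoint.
  By Lemma~\ref{lem.acl}\,$(c)$ the maps $\eta h_j\res B$ belong to $R(\eta\res A, B, \eta D)$, so this set is rich.

  By the choice of $x$ there is a $g_1 \in G$ such that $g_1 = \eta$ on $A$, $g_1 B \subseteq \acl(\eta D)$ and $x \circ g_1 = c$ on $B \setminus A$.
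  Thus $x \circ g_1 = c$ on all of $B$. By Lemma~\ref{lem.acl}\,$(c)$ again, $g_1 B$ lies in the image of $\eta$. Take $g_2 \in G$ which agrees with $\eta$ on the
  finite set $\eta^{-1}(g_1 B)$ and put $g = g_2^{-1} g_1$. Then $\eta g = g_1$ on $B$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.nontrivial}]
  Let $V$ be a proper open subgroup of a Polish group $\Gamma$. The set $\Omega = \Gamma/V$ is countable and has at least two elements.
  Let $\rho : \Gamma \to \Sym(\Omega)$ be the action by left translation and let $G$ be the closure of $\rho(\Gamma)$.
  The continuous homomorphism $\rho$ extends continuously to the left completions. It turns every flow of $G$ into a flow of $\Gamma$ with the same orbit closures,
  and $x\eta = x\rho(\eta)$ for $\eta \in \widehat\Gamma$. So a completion point for $G$ is a completion point for $\Gamma$.

  It remains to find an orbit $Q$ of $G$ on some $\Omega^k$ and a nonconstant $z \in 2^Q$ which is a completion point of $[z]$. Such a $z$ is not fixed by $G$, so
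  $[z]$ is nontrivial. If $\Omega$ is finite then $\hG = G$ and any nonconstant $z \in 2^\Omega$ will do. If $\Omega$ is infinite, apply
  Proposition~\ref{prop.thin} or Proposition~\ref{prop.nothin}.

  For the second statement, note that the stabilizer of a point which is moved by the group is a proper open subgroup.
\end{proof}

\begin{EX}
  For $G = \Aut(\QQ, <)$ the set $\QQ$ is a thin orbit over $\0$. If each $D_{n+1}$ adds one point to $D_n$, then $C$ consists of Sierpi\'nski's coloring of pairs alone.
  For $\ZZ$ acting on itself by translation the algebraic closure of any point is everything, and we are in the case of Proposition~\ref{prop.nothin}.
\end{EX}

In the terminology of~\cite{HZ}, the theorem provides nontrivial \emph{unavoidable} expansions:

\begin{COR}
  Let $\calS$ be a Fra\"\i ss\'e structure with a nontrivial automorphism. There is a relation $R$ on $\calS$, not invariant under $\Aut(\calS)$, such that every finite
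  substructure of $(\calS, R)$ occurs inside every copy of $\calS$ in~$\calS$.
\end{COR}
\begin{proof}
  In the proof of Theorem~\ref{thm.nontrivial} let $\Omega$ be an orbit of $\Aut(\calS)$ with more than one element, and put $R = \{q \in Q : z(q) = 1\}$.
  The conclusion holds because $z \in [z\eta]$ for every self-embedding~$\eta$.
\end{proof}

\section{The completion flows of two structures}
\label{sec.class}

Fix $r \in \{1, 2\}$, which we identify with $\{0, \ldots, r-1\}$. From now on $\Omega$ is the set of all functions $u : \omega \times r \to \omega$ with only finitely many nonzero values.
For $n < \omega$ and $i < r$ define equivalence relations on $\Omega$ by
\begin{align*}
  u \mathrel{E_n} v &\iff u(m, j) = v(m, j) \text{ for all } m \ge n \text{ and } j < r,\\
  u \mathrel{E_{n,i}} v &\iff u \mathrel{E_{n+1}} v \text{ and } u(n, i) = v(n, i).
\end{align*}
Note that $E_n = \bigcap_{i<r} E_{n,i}$. Let $\calU_r = (\Omega, (E_{n,i})_{n < \omega, i < r})$ and $G = \Aut(\calU_r)$.

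The classes of $E_n$ are the \emph{$n$-balls}, and the classes of $E_{n,i}$ are the \emph{slabs} of \emph{level} $n$ and \emph{sort} $i$.
We write $s_{n,i}(u)$ for the $E_{n,i}$-class of $u$. A slab is properly contained in precisely those slabs of higher level that meet it.
Let $o$ be the zero function and let $O_n$ be its $n$-ball, so that $\Omega = \bigcup_n O_n$. The slabs containing $o$ are \emph{central}.

The structure $\calU_1$ is the ultrametric Urysohn space with integer distances, and its slabs are its balls. In $\calU_2$ the $n$-balls inside an
$(n+1)$-ball form an $\omega \times \omega$ grid, whose rows and columns are slabs of level~$n$.

\begin{LEM}
  $\calU_r$ is a Fra\"\i ss\'e structure.
\end{LEM}
\begin{proof}
  Let $f : A \to \Omega$ be an embedding of a finite substructure. For each $(n+1)$-ball $B$ and $i < r$ the rule $u(n,i) \mapsto f(u)(n,i)$, $u \in A \cap B$, defines a finite partial
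  injection of $\omega$. Extend it to a permutation $\sigma_{B,i}$, taking the identity whenever possible; for large $n$ this is possible for all $B$ and $i$.
  Put $g(u)(n,i) = \sigma_{B,i}(u(n,i))$, where $B$ is the $(n+1)$-ball of $u$. Then $g$ is an automorphism extending~$f$.
\end{proof}

For $A \subseteq \Omega$ let $\Sigma(A)$ be the set of slabs that meet $A$, and let $\Sigma_n(A)$ consist of those of level less than $n$.
An embedding $f : A \to \Omega$ induces a bijection $\Sigma(A) \to \Sigma(fA)$ which preserves levels, sorts and inclusion. We denote it by $f$ as well.
Finite subsets of $\Omega$ will tacitly be nonempty.

If $A$ is contained in one $n$-ball, $B$ is any $n$-ball and $e : \Sigma_n(A) \to \omega$ is injective, define $\iota(B, e) : A \to B$ by
$$
  \iota(B, e)(u)(m, i) = e(s_{m,i}(u)) \quad\text{for } m < n,
$$
the coordinates with $m \ge n$ being those common to the points of $B$. This is an embedding. Indeed, for $m < n$ the images of $u$ and $v$ are $E_{m,i}$-related if and only if
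$s_{m,i}(u) = s_{m,i}(v)$, while for $m \ge n$ the relation $E_{m,i}$ holds throughout $A$ and throughout~$B$.

A linear order on a set of slabs is \emph{admissible} if $s$ precedes $s'$ whenever $s \supsetneq s'$. For $r = 1$ and finitely many levels, these are the orders by which Nguyen Van Th\'e~\cite{NVT}
computed the big Ramsey degrees of ultrametric spaces. Let $Y$ be the set of admissible orders on $\Sigma(\Omega)$. It is a metrizable flow, in which $y\eta$ is the pullback of $y$ along $\eta$.

For $y \in Y$ and $u \in \Omega$ let the \emph{label} $\lambda_n(y, u) < r$ be the sort of the $y$-first slab of level $n$ containing $u$. It depends only on the $n$-ball of $u$, and
$\lambda_n(y\eta, u) = \lambda_n(y, \eta u)$. Since any two points lie in a common ball, for $\mu \in r^\omega$ the set
$$
  Y_\mu = \{y \in Y : \lambda_n(y, o) = \mu_n \text{ for all but finitely many } n\}
$$
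is invariant under $\hG$. A subset of $Y_\mu$ is \emph{local} if, for some finite $A$, membership of $y$ in it depends only on $y\res\Sigma(A)$.
Note that $\Sigma(A)$ is infinite. The local sets form a Boolean algebra $\frB_\mu$ on which $G$ acts with open stabilizers, so
$$
  W_\mu = \St(\frB_\mu)
$$
is a flow. If we regard the orders $y\res\Sigma(A)$, $y \in Y_\mu$, as the expansions of $A$, then $W_\mu$ is the inverse limit over $A$ of the Stone--\v Cech compactifications of these discrete sets of expansions.

\begin{THM}\label{thm.class}
  The completion flows of $\Aut(\calU_r)$ are exactly the factors of the flows $W_\mu$, $\mu \in r^\omega$.
\end{THM}

As with the additivity theorem of~\cite{masul-bvs}, the proof has two halves. The lower bound comes from self-similarity.

\begin{LEM}\label{lem.lower}
  Each $W_\mu$ is a completion flow.
\end{LEM}
\begin{proof}
  Define $y^\mu \in Y_\mu$ as follows. The central slabs come first, by decreasing level, with sort $\mu_n$ first on level $n$. They are followed by the remaining slabs in an admissible order of type $\omega$.
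  Such an order exists because each slab is contained in only finitely many noncentral ones. The order $y^\mu$ has the following property:
  \begin{equation}\label{eq.finite}
    \text{each slab is preceded by only finitely many slabs of any given level.}
  \end{equation}
  Let $\eta \in \hG$ and $y' = y^\mu\eta$. Then $y'$ lies in $Y_\mu$ and also satisfies~\eqref{eq.finite}. We claim that for every $y \in Y_\mu$ and every finite $A$ there is a $g \in G$ such that $y'g$ and $y$ agree on $\Sigma(A)$.
  The orbit of $y'$ then meets every nonempty local set, so the ultrafilter of local sets containing $y^\mu$ is a completion point of~$W_\mu$.

  Choose $n$ such that $A \subseteq O_n$ and $\lambda_m(y, o) = \lambda_m(y', o)$ for all $m \ge n$. List $\Sigma_n(A)$ as $s_1, \ldots, s_k$ in the order $y$.
  We choose integers $e(s_1) < \cdots < e(s_k)$ one by one, and put $f = \iota(O_n, e)$. The slab $f(s_j)$ is determined by $e(s_j)$ and by the values of $e$ on the slabs that properly contain $s_j$, which have been chosen earlier.
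  Different choices of $e(s_j)$ give different slabs of the same level. So by~\eqref{eq.finite} we can make $f(s_j)$ follow $f(s_1), \ldots, f(s_{j-1})$ in~$y'$.

  The other members of $\Sigma(A)$ are the central slabs of level at least $n$. They are fixed by $f$, they are ordered in the same way by $y$ and $y'$, and in both orders they precede $\Sigma_n(O_n)$.
  Hence any $g \in G$ which extends $f$ is as claimed.
\end{proof}

For the upper bound we use the feature that $\calU_r$ shares with the power construction: any family of self-embeddings of the $n$-balls, chosen independently of each other, is a self-embedding of $\calU_r$.
Indeed, for $m < n$ the relation $E_{m,i}$ never holds between different $n$-balls, and for $m \ge n$ it depends only on the $n$-balls of its arguments.

\begin{LEM}\label{lem.upper}
  Every zero-dimensional completion flow $X$ is a factor of some~$W_\mu$.
\end{LEM}
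\begin{proof}
  Let $x$ be a completion point of $X$. We shall construct an equivariant embedding $\Phi : \Clop(X) \to \frB_\mu$ for a suitable~$\mu$.

  Let $I$ be the set of all $\alpha = (n, \calF)$, where $n \ge 1$ and $\calF$ is a finite set of pairs $(A, U)$ such that $U \in \Clop(X)$ and $A \subseteq O_n$ is a finite support of $U$.
  It is directed by the coordinatewise order. Fix an ultrafilter on $I$ containing all the sets $\{\alpha : \alpha \ge \alpha_0\}$. The words ``almost all'' refer to this ultrafilter.

  \medskip

  Step 1: The construction for one $\alpha = (n, \calF)$.

  Let $B$ be an $n$-ball. By Ramsey's Theorem there is an infinite $H_B \subseteq \omega$ such that, for each $(A, U) \in \calF$ and each injection $e : \Sigma_n(A) \to H_B$, the truth of
  $x\,\iota(B, e) \in U$ depends only on the order which $e$ induces on the finite set $\Sigma_n(A)$. Choose an injection $e_B : \Sigma_n(B) \to H_B$ which induces an admissible order.
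  The union of the maps $\iota(B, e_B) : B \to B$ over all $n$-balls $B$ is an element $\eta$ of~$\hG$.

  Since $x\eta$ has a dense orbit, there is a $g \in G$ such that
  $$
    x\eta g \in U \iff x \in U \qquad\text{for all } (A, U) \in \calF.
  $$
  Put $B_\alpha = gO_n$, and let $H_\alpha$ be the set $H_B$ chosen for $B = B_\alpha$. On $O_n$ we have $\eta g = \iota(B_\alpha, e_{B_\alpha} \circ g)$.
  Let $y_\alpha$ be the admissible order on $\Sigma_n(O_n)$ induced by $e_{B_\alpha} \circ g$.

  For $(A, U) \in \calF$ and a linear order $\tau$ on $\Sigma_n(A)$, say that $\alpha$ \emph{accepts} $(\tau, A, U)$ if $x\,\iota(B_\alpha, e) \in U$ for some, or equivalently every, injection $e : \Sigma_n(A) \to H_\alpha$ inducing $\tau$.
  By the choice of $g$,
  \begin{equation}\label{eq.accept}
    \alpha \text{ accepts } (y_\alpha\res\Sigma_n(A), A, U) \iff x \in U.
  \end{equation}

  Step 2: The definition of $\Phi$.

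  Every slab belongs to $\Sigma_n(O_n)$ for all large $n$, so the orders $y_\alpha$ have a limit $y_\infty \in Y$ along the ultrafilter. Put $\mu_k = \lambda_k(y_\infty, o)$ for $k < \omega$, so that $y_\infty \in Y_\mu$.

  Let $y \in Y_\mu$ and let $A$ be finite. Call $m$ \emph{large} for $(y, A)$ if $A \subseteq O_m$ and $\lambda_k(y, o) = \mu_k$ for all $k \ge m$.
  For such an $m$ and for $\alpha = (n, \calF)$ with $n \ge m$, let $\tau^m_\alpha(y, A)$ be the following order on $\Sigma_n(A)$: first the central slabs of levels $m, \ldots, n-1$, ordered by $y_\alpha$, and then $\Sigma_m(A)$, ordered by $y$.
  If $m' > m$, then for almost all $\alpha$ the orders $y_\alpha$ and $y$ agree on the central slabs of levels $m, \ldots, m'-1$, and so $\tau^{m'}_\alpha(y, A) = \tau^m_\alpha(y, A)$.
  Hence, for a clopen set $U$ with support $A$, the choice of a large $m$ does not matter in the definition
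  $$
    \Phi(U) = \{y \in Y_\mu : \text{almost all } \alpha \text{ accept } (\tau^m_\alpha(y, A), A, U)\}.
  $$
  Neither does the choice of $A$. For if $A \subseteq A'$ and $m$ is large for $(y, A')$, then $\tau^m_\alpha(y, A')$ restricts to $\tau^m_\alpha(y, A)$, and $\iota(B_\alpha, e)\res A = \iota(B_\alpha, e\res\Sigma_n(A))$.

  Membership of $y$ in $\Phi(U)$ depends only on $y\res\Sigma(A)$, so $\Phi(U) \in \frB_\mu$. Computing with a common support and the same injection $e$, we see that $\Phi$ preserves complements and intersections.

  \medskip

  Step 3: $\Phi$ is equivariant and injective.

  Let $g \in G$, let $y \in Y_\mu$ and let $A$ support $U$. Then $gA$ supports $Ug^{-1}$. Take $m$ large for both $(yg, A)$ and $(y, gA)$. As $A$ and $gA$ lie in $O_m$, we have $gO_m = O_m$, so $g$ fixes the central slabs of level at least $m$.
  Therefore, if $e$ induces $\tau^m_\alpha(y, gA)$ then $e \circ g$ induces $\tau^m_\alpha(yg, A)$. Moreover, $\iota(B_\alpha, e \circ g) = \iota(B_\alpha, e) \circ g$ on $A$, whence
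  $$
    x\,\iota(B_\alpha, e) \in Ug^{-1} \iff x\,\iota(B_\alpha, e \circ g) \in U.
  $$
  So $y \in \Phi(Ug^{-1})$ if and only if $yg \in \Phi(U)$, which is equivariance.

  Finally, $\tau^m_\alpha(y_\infty, A) = y_\alpha\res\Sigma_n(A)$ for almost all $\alpha$. By~\eqref{eq.accept} we get that $y_\infty \in \Phi(U)$ if and only if $x \in U$.
  If $U \ne \0$, then $x \in Ug^{-1}$ for some $g \in G$, and so $y_\infty g \in \Phi(U)$. Thus $\Phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.class}]
  The factors of $W_\mu$ are completion flows by Lemma~\ref{lem.lower}. The converse follows from Corollary~\ref{cor.zerodim} and Lemma~\ref{lem.upper}.
\end{proof}

The first consequence is that a big Ramsey structure is not necessary for the existence of a metrizable universal completion flow.

\begin{COR}
  The group $\Aut(\calU_1)$ has a metrizable universal completion flow, namely $Y$, although the one-point structure has infinite big Ramsey degree in $\calU_1$.
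\end{COR}
\begin{proof}
  For $r = 1$ there is only one $\mu$, and $Y_\mu = Y$. If $A \subseteq O_n$ is finite, then an admissible order on $\Sigma(A)$ is determined by its restriction to the finite set $\Sigma_n(A)$.
  So the local sets are just the clopen subsets of $Y$, and $W_\mu \cong Y$ is universal by Theorem~\ref{thm.class}.

  The second assertion is the known argument for the divisibility of unbounded spaces (cf.~\cite{DLPS,NVT}), and it works for both values of $r$.
  Color the points of $O_n \setminus O_{n-1}$ by $n$ modulo $k$. If $\eta \in \hG$ and $\eta(o) \in O_m$, then $\eta$ maps $O_n \setminus O_{n-1}$ into itself for every $n > m$. So all $k$ colors occur in every copy.
\end{proof}

\section{Nonuniqueness of universal completion flows}
\label{sec.nonunique}

In this section $r = 2$. We write $Y_0$, $\frB_0$, $W_0$ and $y^0$ for the objects of Section~\ref{sec.class} which correspond to the zero sequence $\mu$.

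\begin{THM}\label{thm.nonunique}
  The flow $W_0$ is a universal completion flow of $\Aut(\calU_2)$, and this group has $2^\cont$ pairwise nonhomeomorphic universal completion flows.
\end{THM}

No Polish group $\Gamma$ can have more. A flow with a dense orbit is determined by an algebra of bounded continuous functions on $\Gamma$, and there are only $\cont$ such functions.

The labels of a point under an order in $Y_0$ form a binary sequence with finitely many ones. Both parts of the theorem come from a map which keeps the labels below the last one and overwrites the rest.

\begin{LEM}\label{lem.pi}
  For every $\mu \in 2^\omega$ there is an equivariant map $\pi_\mu : Y_0 \to Y_\mu$ such that $R \mapsto \pi_\mu^{-1}(R)$ is an embedding of $\frB_\mu$ into $\frB_0$.
\end{LEM}
\begin{proof}
  Let $y \in Y_0$. Call a slab $s$ of level $n$ \emph{blank} if $\lambda_k(y, u) = 0$ for all $k > n$, where $u \in s$. This does not depend on $u$, because $s$ lies in one $(n+1)$-ball.
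  Define the order $\pi_\mu(y)$ as follows:
  \begin{itemize}
  \item the blank slabs come first, by decreasing level; on level $n$ those of sort $\mu_n$ precede the others; blank slabs of equal level and sort are ordered by $y$;
  \item the other slabs follow, ordered by $y$.
  \end{itemize}
  A slab which contains a blank slab is blank, so this order is admissible. For all large $n$ both central slabs of level $n$ are blank, so $\pi_\mu(y) \in Y_\mu$.
  The definition is equivariant, and $\pi_\mu(y)\res\Sigma(A)$ depends only on $y\res\Sigma(A)$. Hence $R \mapsto \pi_\mu^{-1}(R)$ is an equivariant homomorphism $\frB_\mu \to \frB_0$.

  To show that it is injective it suffices, given $y' \in Y_\mu$ and a finite $A$, to find $y \in Y_0$ such that $\pi_\mu(y)$ and $y'$ agree on $\Sigma(A)$.
  Choose $n$ with $A \subseteq O_n$ and $\lambda_k(y', o) = \mu_k$ for all $k \ge n$. Let $y$ begin with the central slabs of level at least $n$, by decreasing level, with sort $1$ first on level $n$ and sort $0$ first on the higher levels.
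  Let all the other slabs follow in the order $y'$. Then $y \in Y_0$, and the blank members of $\Sigma(A)$ are exactly those of level at least $n$.
  Both $\pi_\mu(y)$ and $y'$ arrange these according to $\mu$ and put them before $\Sigma_n(A)$, on which the two orders coincide.
\end{proof}

For $y \in Y_0$ and $u \in \Omega$ let $\last(y, u)$ be the largest $n$ with $\lambda_n(y, u) = 1$, or $-1$ if there is none.
A \emph{cell} is a set of the form
$$
  \{y \in Y_0 : y\res\Sigma(A) = y'\res\Sigma(A)\},
$$
where $A$ is finite and $y' \in Y_0$. Every local set is a union of cells. There are only countably many cells: if $A \subseteq O_n$ and $n > \last(y', o)$, then the cell is determined by $A$, $n$ and $y'\res\Sigma_n(A)$.

Let $\calC$ be a Boolean subalgebra of $\calP(\omega)$ containing the finite sets. Let $\frA_\calC$ be the subalgebra of $\frB_0$ generated by
\begin{itemize}
\item[(1)] the sets $\pi_0^{-1}(R)$, where $R \in \frB_0$;
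\item[(2)] the cells; and
\item[(3)] the sets $\{y \in Y_0 : \last(y, u) \in S\}$, where $u \in \Omega$ and $S \in \calC$.
\end{itemize}
Each of the three families is $G$-invariant, and therefore so is $\frA_\calC$.

\begin{LEM}\label{lem.recover}
  If $\frA_\calC = \frA_{\calC'}$ then $\calC = \calC'$.
\end{LEM}
\begin{proof}
  Recall that in $y^0$ the central slabs come first, with sort $0$ first on every level. Let $y_n \in Y_0$ be obtained from $y^0$ by interchanging the two central slabs of level $n$.
  Consider the Boolean homomorphism
  $$
    \delta : \frB_0 \to \calP(\omega), \qquad \delta(R) = \{n : y_n \in R\}.
  $$
  We show that $\delta(\frA_\calC) = \calC$.

  Let $A \subseteq O_m$ be finite and let $n \ge m$. Then $\last(y_n, u) = n$ for all $u \in A$. The members of $\Sigma(A)$ which are blank for $y_n$ are those of level at least $n$, and so $\pi_0(y_n)$ agrees with $y^0$ on $\Sigma(A)$.
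  It follows that $\delta$ sends a generator of kind~(1) to a finite or cofinite set, a generator of kind~(2) to a finite set, and a generator of kind~(3) to a set which differs finitely from $S$.
  Hence $\delta(\frA_\calC) \subseteq \calC$. For $u = o$ the generator of kind~(3) is sent to $S$ itself, which gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.nonunique}]
  By Lemma~\ref{lem.pi} every $W_\mu$ is a factor of $W_0$. So $W_0$ is a universal completion flow by Theorem~\ref{thm.class}.

  For each $\calC$ as above, Lemma~\ref{lem.pi} with $\mu = 0$ gives equivariant embeddings $\frB_0 \to \frA_\calC \subseteq \frB_0$, and hence factor maps
  $$
    W_0 \longrightarrow \St(\frA_\calC) \longrightarrow W_0.
  $$
  The first map shows that $\St(\frA_\calC)$ is a completion flow, and the second that it is universal.

  There are $2^\cont$ choices for $\calC$: different subfamilies of an almost disjoint family of size $\cont$ generate, together with the finite sets, different algebras.
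  So it suffices to show that for a fixed $\calC_0$ there are at most $\cont$ algebras $\calC$ such that $\frA_\calC$ and $\frA_{\calC_0}$ are isomorphic as Boolean algebras.

  For each such $\calC$ choose an isomorphism $\Psi_\calC : \frA_\calC \to \frA_{\calC_0}$. There are countably many cells and $|\frA_{\calC_0}| \le \cont$, so there are at most $\cont$ possibilities for the restriction of $\Psi_\calC$ to the set of cells.
  Suppose that $\Psi_\calC$ and $\Psi_{\calC'}$ have the same restriction. Then $\Psi = \Psi_{\calC'}^{-1} \circ \Psi_\calC$ is an isomorphism $\frA_\calC \to \frA_{\calC'}$ which fixes every cell.
  For $R \in \frA_\calC$ the local sets $R$ and $\Psi(R)$ contain the same cells, so they are equal. Thus $\frA_\calC = \frA_{\calC'}$, and $\calC = \calC'$ by Lemma~\ref{lem.recover}.
\end{proof}

The group $\Aut(\calU_2)$ has infinitely many orbits on pairs, and our argument depends on having infinitely many levels. We do not know whether the automorphism group of an $\omega$-categorical structure can have two nonisomorphic universal completion flows.

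\end{document}
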